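\documentclass[reqno]{amsart}

\title{A short proof of the Lemmens--Seidel conjecture for base size $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
In 2022, Yoshino proved that a set of equiangular lines in $\R^d$ with common angle $\arccos(1/5)$ and base size $5$ has at most $\max\{276,\lfloor(4d+36)/3\rfloor\}$ members.
We give a short self-contained proof, which yields the slightly better bound $\max\{271,\lfloor(4d+10)/3\rfloor\}$.
All the estimates needed for two pillars come from expanding one square, together with Bessel's inequality.
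No classification of graphs and no enumeration of Gram matrices is used.
\end{abstract}

\maketitle

\section{Introduction}
Lines through the origin of $\R^d$ are called \emph{equiangular} when the angle between two of them does not depend on the pair.
The question of how many such lines there can be goes back to Haantjes~\cite{Haantjes}.
Lemmens and Seidel~\cite{LS} began the study of the largest number $N_\alpha(d)$ of equiangular lines in $\R^d$ whose common angle is $\arccos(\alpha)$, and they found $N_{1/3}(d)$ for every $d$.
For each integer $k\geq2$, Jiang et~al.~\cite{JTYZZ} showed that $N_{1/(2k-1)}(d)=\lfloor k(d-1)/(k-1)\rfloor$ once $d$ is large enough.
For $\alpha=1/5$, the following statement was conjectured in~\cite{LS} and is now known to be true.

\begin{theorem}[The Lemmens--Seidel conjecture]\label{thm:LS}
If $d\geq23$, then $N_{1/5}(d)=\max\{276,\lfloor(3d-3)/2\rfloor\}$.
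\end{theorem}

Its first proof was divided according to the base size, which is recalled in Definition~\ref{dfn:base}.
Base size $6$ is due to Lemmens and Seidel~\cite[Theorem~5.7]{LS}, base size $3$ to Lin and Yu~\cite{LY}, and base size $4$ to Cao et~al.~\cite{CKLY}, who also reproved base size $3$.
Lin and Yu treated base size $5$ as well.
Yoshino~\cite{Yoshino} found a gap in that argument and settled the case by proving that such a set of $n$ lines in $\R^d$ satisfies
\begin{equation}\label{eq:Yoshino}
n\leq\max\left\{276,\left\lfloor(4d+36)/3\right\rfloor\right\}.
\end{equation}
Later, Ge and Liu~\cite{GL} gave a second proof of Theorem~\ref{thm:LS}, based on a projection inequality of Balla~\cite{Balla} and on estimates for eigenvalue multiplicities.
Their theorem does not distinguish base sizes, and for base size $5$ it is weaker than~\eqref{eq:Yoshino} when $d\geq186$.
We prove the following theorem, which contains~\eqref{eq:Yoshino}.

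\begin{theorem}\label{thm:main}
If $n$ equiangular lines in $\R^d$ have common angle $\arccos(1/5)$ and base size $5$, then
\[
n\leq\max\left\{271,\left\lfloor(4d+10)/3\right\rfloor\right\}.
\]
\end{theorem}

Like~\cite{LY} and~\cite{Yoshino}, we use the pillar method of Lemmens and Seidel.
It splits the lines into a base of five lines, at most five lines in the $(5,1)$-pillars, and ten $(5,2)$-pillars.
In the critical case, the results of~\cite{LS} bound each $(5,2)$-pillar by $27$.
This gives $n\leq280$, which is four too many.
Yoshino gains the four lines by playing two $(5,2)$-pillars against one or two $(5,1)$-pillars, in a case analysis that starts from fourteen Gram matrices.
His proof also rests on the classification of graphs with largest eigenvalue at most $2$, on the pillar bounds of~\cite[Section~5]{LS}, and on~\cite[Theorem~4.6~(2)]{LY}.

The new point here is a derivation of the bound $27$ in which the case of equality is visible.
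An edge in one $(5,2)$-pillar covers any other $(5,2)$-pillar by three sets, and a one-line inequality bounds each of them by $9$.
If two pillars both have $27$ vertices, the equality case of that inequality produces a triangle in a pillar, which is impossible for base size $5$.
Thus the $(5,1)$-pillars never have to be compared with the $(5,2)$-pillars.
We quote no result on equiangular lines.
Beyond elementary linear algebra, we need only the Perron--Frobenius theorem.

Section~\ref{sec:notations} fixes the terminology.
Section~\ref{sec:pairs} proves the key result, Theorem~\ref{thm:key}, on two $(5,2)$-pillars.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} notes that the same argument covers base size $6$ and that the coefficient $4/3$ is best possible.

\section{Notations}\label{sec:notations}
We write $(u,v)$ for the inner product and put $\|v\|^2:=(v,v)$.
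The sum of a finite set $W$ of vectors is denoted by $\sigma(W)$, and the number of vertices of a graph $P$ by $|P|$.
The symbols $I$ and $J$ stand for the identity and all-ones matrices.

Let $U$ be a set of $n$ equiangular lines in $\R^d$ with common angle $\arccos(1/5)$.
On each line choose a vector $x$ with $\|x\|^2=5$.
Two distinct chosen vectors then have inner product $\pm1$.
These vectors are the vertices of a graph $H$ in which $x$ and $y$ are adjacent when $(x,y)=-1$.
Replacing some of the vectors by their negatives is called \emph{switching}.

\begin{definition}[\cite{LS}]\label{dfn:base}
The \emph{base size} of $U$ is the largest size of a clique in a graph obtained from $H$ by switching.
\end{definition}

\begin{definition}[\cite{LS}]\label{dfn:pillar}
Let $B$ be a clique of size $5$ in $H$, and let $T\subset B$.
The \emph{pillar} $P_T$ is the subgraph of $H$ induced on those vertices outside $B$ whose set of neighbors in $B$ is $T$.
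We call it a \emph{$(5,|T|)$-pillar}.
\end{definition}

Suppose that $U$ has base size $5$, and switch so that $H$ has a clique $B$ of size $5$.
Negating a vertex outside $B$ moves it from $P_T$ to $P_{B\setminus T}$, so we may arrange that $P_T$ is empty whenever $|T|\geq3$.
The pillar $P_\emptyset$ is empty too, since the negative of one of its vertices would extend $B$ to a clique of size $6$.
Hence every vertex lies in $B$, in one of the five $(5,1)$-pillars, or in one of the ten $(5,2)$-pillars.

\section{Pairs of $(5,2)$-pillars}\label{sec:pairs}
In this section $B$ is any clique of size $5$ in $H$, and no assumption is made on the base size.

\begin{theorem}\label{thm:key}
Let $P$ and $Q$ be distinct $(5,2)$-pillars.
\begin{enumerate}
\item If $Q$ has a vertex, then $|P|\leq45$.\label{key:45}
\item If $|P|\geq25$ and $|Q|\geq25$, then $|P|\leq27$.\label{key:27}
\item If $|P|=|Q|=27$, then $P$ contains a triangle.\label{key:triangle}
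\end{enumerate}
\end{theorem}

Part~\ref{key:27}, and part~\ref{key:45} with $54$ in place of $45$, follow from the work of Lemmens and Seidel~\cite[Section~5]{LS}; see~\cite[Section~3]{Yoshino}.
We prove all three parts directly.

\subsection{The inner products of the projections}
For $T\subset B$ with $|T|=2$ and a vertex $x$ of $P_T$, put
\[
h_T:=\tfrac13\,\sigma(B\setminus T),\qquad \bar x:=\sqrt{3/2}\,(x-h_T).
\]
The following computation is the usual first step of the pillar method (cf.~\cite{LS,KT}).

\begin{lemma}\label{lem:inner}
Let $x$ and $y$ be vertices of $(5,2)$-pillars $P_T$ and $P_{T'}$, respectively.
Then $\bar x$ is orthogonal to $B$, and
\[
(\bar x,\bar y)=\tfrac32\bigl((x,y)-1\bigr)+|T\setminus T'|.
\]
\end{lemma}
\begin{proof}
We have $(h_T,b)=-1$ for $b\in T$, and $(h_T,b)=(5-2)/3=1$ for $b\in B\setminus T$.
These values agree with $(x,b)$, so $x-h_T$ is orthogonal to $B$.
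Summing them over $b\in B\setminus T'$ gives $(h_T,h_{T'})=1-\frac23|T\setminus T'|$.
The formula now follows from $(x-h_T,\,y-h_{T'})=(x,y)-(h_T,h_{T'})$.
\end{proof}

Write $P=P_T$ and $Q=P_{T'}$.
By Lemma~\ref{lem:inner}, the inner products between their projections lie in $\{1,-2\}$ if $T$ meets $T'$, and in $\{2,-1\}$ if $T$ and $T'$ are disjoint.
Put $\varepsilon:=1$ in the first case and $\varepsilon:=-1$ in the second, and let
\[
X:=\{\bar x: x\text{ is a vertex of }P\},\qquad Y:=\{\varepsilon\bar y: y\text{ is a vertex of }Q\}.
\]
For the rest of this section, the letters $x$ and $y$ denote members of $X$ and $Y$.
We use only the following properties, which are symmetric in $X$ and $Y$.
\begin{itemize}
\item Every $v\in X\cup Y$ has $\|v\|^2=6$.
\item Two distinct members of $X$, or of $Y$, have inner product $0$ or $-3$.
\item If $x\in X$ and $y\in Y$, then $(x,y)\in\{1,-2\}$.
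\end{itemize}
Call two members of $X$, or of $Y$, adjacent if their inner product is $-3$.
This makes $X$ and $Y$ into graphs isomorphic to $P$ and $Q$.

\subsection{Upper bounds from one or two vertices}

\begin{lemma}\label{lem:square}
Let $W\subset X$, and let $v$ be a vector with $(v,x)=2$ for all $x\in W$.
Then $|W|\leq\frac32\|v\|^2$, and equality implies $\sigma(W)=3v$.
\end{lemma}
\begin{proof}
Distinct members of $W$ have non-positive inner product, so $\|\sigma(W)\|^2\leq6|W|$.
Hence
\[
0\leq\|\sigma(W)-3v\|^2\leq6|W|-12|W|+9\|v\|^2.\qedhere
\]
\end{proof}

For $y,y'\in Y$, possibly equal, define
\[
M(y):=\{x\in X:(x,y)=-2\},\qquad R(y,y'):=\{x\in X:(x,y)=(x,y')=1\}.
\]
Then $X=M(y)\cup M(y')\cup R(y,y')$.
Lemma~\ref{lem:square}, applied with $v=-y$ and with $v=y+y'$, gives
\begin{alignat}{2}
|M(y)|&\leq9, &\qquad&\text{with equality only if }\ \sigma(M(y))=-3y,\label{eq:M}\\
|R(y,y')|&\leq18+3(y,y'), &&\text{with equality only if }\ \sigma(R(y,y'))=3(y+y').\label{eq:R}
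\end{alignat}
The same statements hold with $X$ and $Y$ exchanged, where $M(x):=\{y\in Y:(x,y)=-2\}$ for $x\in X$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
\ref{key:45}
For any $y\in Y$, we have $|X|=|M(y)|+|R(y,y)|\leq9+36$.

\ref{key:27}
Suppose that $X$ has no edge.
Then its members are pairwise orthogonal, and Bessel's inequality gives
\[
|X|+3|M(y)|=\sum_{x\in X}(x,y)^2\leq6\|y\|^2=36\qquad(y\in Y).
\]
As $|X|\geq25$, this forces $|M(y)|\leq3$ for all $y\in Y$.
Applying~\eqref{eq:R} to two distinct members of $Y$, we get $|X|\leq3+3+18=24$, a contradiction.
So $X$ has an edge, and by symmetry $Y$ has an edge $\{y_1,y_2\}$.
Since $(y_1,y_2)=-3$, we obtain
\begin{equation}\label{eq:27}
|X|\leq|M(y_1)|+|M(y_2)|+|R(y_1,y_2)|\leq9+9+9=27.
\end{equation}

\ref{key:triangle}
Now equality holds throughout~\eqref{eq:27}, so the three sets partition $X$ and each has $9$ members.
By~\eqref{eq:M} and~\eqref{eq:R},
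\[
\sigma(X)=-3y_1-3y_2+3(y_1+y_2)=0,
\]
and by symmetry $\sigma(Y)=0$.
For every $y\in Y$ we then have $0=(y,\sigma(X))=27-3|M(y)|$, so equality holds in~\eqref{eq:M}.
The same is true for every $x\in X$.
That is,
\begin{equation}\label{eq:sum}
\sigma(M(v))=-3v\qquad(v\in X\cup Y).
\end{equation}

Fix $x_0\in X$.
Since $(x_0,\sigma(X))=0$, it has exactly two neighbors $x_1,x_2$ in $X$.
Let $y\in Y$, and let $j$ be the number of these two neighbors that lie in $M(y)$.
The inner product of $x_0$ with the identity $\sigma(M(y))=-3y$ reads
\[
6-3j=6\quad\text{if }x_0\in M(y),\qquad\qquad -3j=-3\quad\text{if }x_0\notin M(y).
\]
In either case $M(y)$ contains exactly one of $x_0,x_1,x_2$.
This says that $M(x_0)$, $M(x_1)$, $M(x_2)$ partition $Y$.
By~\eqref{eq:sum}, we get $-3(x_0+x_1+x_2)=\sigma(Y)=0$.
Therefore $(x_1,x_2)=(x_1,-x_0-x_1)=-3$, and $\{x_0,x_1,x_2\}$ is a triangle.
\end{proof}

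\section{A proof of the Lemmens--Seidel conjecture for base size $5$}\label{sec:proof}
From now on $U$ has base size $5$, and $H$ and $B$ are as at the end of Section~\ref{sec:notations}.
The first lemma is~\cite[Lemma~6.1]{Yoshino}, where it is obtained by checking four families of configurations.
The Cauchy--Schwarz inequality is enough.

\begin{lemma}\label{lem:51}
The $(5,1)$-pillars have at most $5$ vertices in total.
\end{lemma}
\begin{proof}
Let $Z$ be the set of these vertices, and put $k:=|Z|$.
We have $\|\sigma(B)\|^2=25-20=5$, and $(z,\sigma(B))=4-1=3$ for $z\in Z$.
Also $\|\sigma(Z)\|^2\leq5k+k(k-1)$.
Hence $9k^2=(\sigma(Z),\sigma(B))^2\leq5k(k+4)$, and so $k\leq5$.
\end{proof}

The second lemma is a standard rank count.
Its coefficient $4/3$ already appears in the bound of Lin and Yu~\cite[Theorem~4.6~(2)]{LY} for a single $(5,2)$-pillar.

\begin{lemma}\label{lem:52}
A $(5,2)$-pillar $P$ contains no triangle, and $|P|\leq4(d-5)/3$.
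\end{lemma}
\begin{proof}
Write $P=P_T$.
A triangle in $P$ and the three vectors $-b$ with $b\in B\setminus T$ would be six vectors with pairwise inner products $-1$.
This is impossible for base size $5$.

The Gram matrix $6I-J$ of $B$ is non-singular, so the vectors $\bar x$ coming from $P$ lie in a space of dimension $d-5$.
By Lemma~\ref{lem:inner} their Gram matrix is $3(2I-A)$, where $A$ is the adjacency matrix of $P$.
Thus $2I-A$ is positive semidefinite and has rank at most $d-5$.
By the Perron--Frobenius theorem, the largest eigenvalue of a connected graph is simple (see~\cite{BH}).
So the nullity of $2I-A$ is the number of components of $P$ with largest eigenvalue $2$.
Such a component has at least four vertices, because a smaller one is a path and has largest eigenvalue at most $\sqrt2$.
Hence $d-5\geq|P|-|P|/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_1\geq p_2\geq\cdots\geq p_{10}$ be the orders of the $(5,2)$-pillars.
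By Lemma~\ref{lem:51},
\[
n\leq10+p_1+9p_2.
\]
If $p_2=0$, then Lemma~\ref{lem:52} gives
\[
n\leq10+4(d-5)/3=(4d+10)/3.
\]
If $1\leq p_2\leq24$, then Theorem~\ref{thm:key}~\ref{key:45} gives
\[
n\leq10+45+9\cdot24=271.
\]
Finally, let $p_2\geq25$.
Then $p_1\leq27$ by Theorem~\ref{thm:key}~\ref{key:27}.
No $(5,2)$-pillar contains a triangle, so Theorem~\ref{thm:key}~\ref{key:triangle} shows that $p_2\leq26$.
Hence
\[
n\leq10+27+9\cdot26=271.\qedhere
\]
\end{proof}

\section{Base size $6$ and the coefficient $4/3$}\label{sec:remarks}

\begin{remark}
Theorem~\ref{thm:key} also gives the upper bound of Lemmens and Seidel for base size $6$~\cite[Theorem~5.7]{LS}.
Let $B\cup\{b\}$ be a clique of size $6$.
Its sum has squared length $30-30=0$, so $b=-\sigma(B)$.
Every further vertex $x$ therefore has $(x,\sigma(B))=\pm1$, and lies in a $(5,2)$-pillar after switching.
If $p_2\geq1$, then parts~\ref{key:45} and~\ref{key:27} give $n\leq6+\max\{45+9\cdot24,\,10\cdot27\}=276$.
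If $p_2=0$, the rank count of Lemma~\ref{lem:52}, now with triangles allowed, gives $n\leq6+3(d-5)/2=(3d-3)/2$.
\end{remark}

\begin{remark}
The coefficient $4/3$ in Theorem~\ref{thm:main} cannot be lowered.
Let $A$ be the adjacency matrix of the disjoint union of one triangle and $m\geq1$ cycles of length $4$.
The matrix $2(2I-A)+J$ is positive semidefinite of rank at most $3m+3$, with diagonal entries $5$ and other entries $\pm1$.
It thus defines $4m+3$ lines in $\R^{3m+3}$ with common angle $\arccos(1/5)$.
A set of vertices can be switched to a clique exactly when it induces a disjoint union of at most two complete graphs.
The largest such sets here consist of the triangle and one further edge, so the base size is $5$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Balla}
I.~Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem{BH}
A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of graphs}, Universitext, Springer, New York, 2012.

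\bibitem{CKLY}
M.-Y. Cao, J.~H. Koolen, Y.-C.~R. Lin, and W.-H. Yu, \emph{The Lemmens--Seidel conjecture and forbidden subgraphs}, J. Combin. Theory Ser. A \textbf{185} (2022), 105538.

\bibitem{GL}
C.~Ge and S.~Liu, \emph{A new proof of the Lemmens--Seidel conjecture}, arXiv:2511.03396.

\bibitem{Haantjes}
J.~Haantjes, \emph{Equilateral point-sets in elliptic two- and three-dimensional spaces}, Nieuw Arch. Wiskunde (2) \textbf{22} (1948), 355--362.

\bibitem{JTYZZ}
Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, and Y.~Zhao, \emph{Equiangular lines with a fixed angle}, Ann. of Math. (2) \textbf{194} (2021), 729--743.

\bibitem{KT}
E.~J. King and X.~Tang, \emph{New upper bounds for equiangular lines by pillar decomposition}, SIAM J. Discrete Math. \textbf{33} (2019), 2479--2508.

\bibitem{LS}
P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{LY}
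Y.-C.~R. Lin and W.-H. Yu, \emph{Equiangular lines and the Lemmens--Seidel conjecture}, Discrete Math. \textbf{343} (2020), 111667.

\bibitem{Yoshino}
K.~Yoshino, \emph{The Lemmens--Seidel conjecture for base size $5$}, arXiv:2209.08308.
\end{thebibliography}

\end{document}
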